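\documentclass{amsproc}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\p}{\partial}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
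\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title[Covariant actions for light-cone theories]{Covariant actions
for light-cone theories in the Batalin--Vilkovisky formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that every Lorentz invariant perturbative field theory in
  the light-cone gauge in four dimensions, with finitely many fields of
  arbitrary mass and spin, is the gauge fixing of a local, manifestly
  covariant solution of the classical master equation. The covariant
  fields depend on the interaction. If they are prescribed in advance,
  the cubic vertex is the only obstruction. The same method gives a
  local covariant action for chiral higher-spin gravity.
\end{abstract}

\maketitle

A light-cone gauge is attached to a null vector $\m$, and is available
only at momenta for which $p^+=\m\cdot p$ is nonzero. Getzler and
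Pohorence \cite{GP} treat this as a problem of descent: for the
superparticle, they glue the gauges attached to two null vectors, and
recover Lorentz invariance up to homotopy. In field theory, the same
defect appears as inverse powers of $p^+$, and it raises a converse
question. Many interactions were discovered directly in the light-cone
gauge, by deforming a representation of the Poincar\'e algebra on the
physical fields. Does such a theory always arise by fixing the gauge in
a local, manifestly covariant one? For free theories, there is a
general construction due to Siegel and Zwiebach \cite{SZ}.

For interacting theories in four dimensions, the evidence has pointed
the other way. Many of the cubic vertices found in \cite{BBB,BBL} have
no local expression in Fronsdal's fields \cite{CJM,ST}, and the
light-cone approach is regarded as more general for this reason
\cite{PS}. Serrani \cite[footnote 10]{Serrani} notes the absence of any
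general result lifting light-cone theories to a given covariant
description. The best known example is the chiral higher-spin gravity
of Metsaev \cite{Metsaev} and Ponomarev and Skvortsov \cite{PS}.
Krasnov, Skvortsov and Tran \cite{KST} found covariant actions for two
of its contractions by changing the covariant fields, and covariant
field equations for the whole theory are given in \cite{SSSV}. Actions
on twistor space with the expected three-point amplitudes have been
proposed by Tran \cite{Tran} and by Mason and Sharma \cite{MS}. We know
of no earlier proof that the light-cone action of this theory comes, to
all orders, from a local covariant action on spacetime.

In this article, we answer the question affirmatively for every theory
in four dimensions with finitely many fields (Theorem~\ref{main}). We
also determine exactly which free covariant fields may be used, and
show that they determine the covariant action up to local canonical
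transformations (Theorem~\ref{criterion}). In the last section, we
extend the construction to chiral theories with infinitely many fields.

Lorentz invariance carries a vertex from one light-cone gauge to all of
the others, and hence removes its poles at $p^+=0$, except possibly
over loci where a momentum vanishes. A depth estimate shows that only
one of these loci matters: a cubic vertex with one soft leg. There the
vertex has a residue, its \textbf{charge}, in a finite-dimensional
module $N$ with a non-degenerate pairing. Every free covariant theory
singles out a Lagrangian submodule of $N$, and the cubic vertex is
local exactly when its charges lie in this submodule. We prove that
Lorentz invariance at quartic order makes the charges isotropic, and
that every Lagrangian submodule comes from a free covariant theory.

For photons, $N$ is the space of electric and magnetic charges, and
these last two steps are known. The first is Weinberg's observation
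\cite{Weinberg} that the exchange between an electric and a magnetic
charge is not Lorentz invariant. The second is the choice of an
electric frame in the embedding tensor formalism \cite{dWST,HJLR},
whose auxiliary two-forms reappear in our construction. We also use the
deformation theory of the master equation of Barnich and Henneaux
\cite{BH}, the relation between light-cone consistency and invariant
amplitudes explained by Ponomarev \cite{Ponomarev}, and a form of
Ranicki's algebraic surgery \cite{Ranicki}.

Our results are classical and perturbative: actions are formal power
series in the fields, each term of which has finitely many derivatives.
We do not obtain closed formulas for these terms, and we do not impose
reality conditions.

\section*{Convention}

Coefficients are complex. Let $V$ be four-dimensional momentum space,
let $V^\times=V\setminus\{0\}$, and let $R=\C[V]$. The spin group
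$G=\SL_2\times\SL_2$ has Lie algebra $\g$ and half-spin representations
$\Ss_\pm$. We fix a null vector $\m$, and denote the two transverse
components of $p$ by $p^\perp$. A bar denotes pullback by $p\mapsto-p$.
Fields obey the usual relation between spin and statistics, and signs
that do not affect an argument are written $\pm$. Points of a variety
are points in the sense of schemes, and a point is \textbf{invariant}
if its closure is $G$-stable. Local cohomology at the origin of $V$ is
denoted $H^i_0$.

\section{Free theories}

A \textbf{free theory} consists of finitely many fields and antifields,
transforming in representations of $G$, and an invariant quadratic
action $S_2$ with constant coefficients such that $(S_2,S_2)=0$. The
fields, the antifields and their derivatives span a bounded complex
$\CE$ of finitely generated free $R$-modules, graded by ghost number,
with differential $\s=(S_2,-)$. The antibracket is a perfect pairing of
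complexes
\begin{equation*}
  \CE\otimes_R\bar\CE \to R[1] .
\end{equation*}
Conversely, an equivariant differential compatible with the pairing
determines $S_2$.

A \textbf{spectrum} is a finite list of particles of the following two
kinds. We associate to it a reference theory $\CE^0$, the direct sum of
the theories indicated.
\begin{enumerate}[a)]
\item A particle of mass $\mu$ and spin $j$, where $\mu\ne0$ or $j=0$,
  is described by a field $\chi$ in $\Sym^{2j}\Ss_+$, with action
  $\half\int\chi(\Box-\mu^2)\chi$, as in \cite{OS}.
\item A pair of massless particles of helicities $\pm h$, where
  $h\ge\half$, is described as in \cite{KST} by the action
  \begin{equation*}
    \int \Psi^{A_1\dots A_{2h}} \, \p_{A_1}{}^{A'}
    \Phi_{A_2\dots A_{2h}A'} .
  \end{equation*}
  The gauge symmetry $\Phi\mapsto\Phi+\p c$ has a ghost $c$ in
  $\Sym^{2h-2}\Ss_+$, absent if $h=\half$.
\end{enumerate}
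In case b), the complex is a direct sum $\CE^0_h\oplus\CE^0_{-h}$ of
two dual complexes. The first is spanned by $(\Psi^*,\Phi,c)$, in ghost
numbers $(-1,0,1)$, and the second by $(c^*,\Phi^*,\Psi)$, in ghost
numbers $(-2,-1,0)$. Here a star marks an antifield.

\begin{lemma}
  \label{free}
  The complex $\CE^0[1/p^+]$ is the orthogonal direct sum of a
  contractible complex and a complex $\CL$ spanned by fields $\phi_a$
  of ghost number $0$ and their antifields, with action
  \begin{equation*}
    \half \int \phi_a \, \kappa^{ab} (\Box-\mu_a^2) \, \phi_b .
  \end{equation*}
  The matrix $\kappa$ is invertible over $R[1/p^+]$, and pairs fields
  of equal mass.
\end{lemma}
\begin{proof}
  Only case b) requires an argument. Regard symmetric spinors as
  polynomials in $(y^0,y^1)$, and let $\pi_{A'}=p_{AA'}y^A$, in a spin
  frame for which $p^+=p_{00'}$. The operators $c\mapsto\p c$ and
  $\Phi\mapsto\p\Phi$ form the Koszul complex of $(\pi_{0'},\pi_{1'})$,
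  in polynomial degrees $2h-2$, $2h-1$ and $2h$. When $p^+$ is
  invertible, reduction modulo $\pi_{0'}$ eliminates $y^0$ and turns
  $\pi_{1'}$ into $(\det p/p^+)y^1$. This reduction is a surjection,
  with contractible kernel, onto a complex with two terms of rank one,
  whose differential is a nonzero multiple of $p^2/p^+$. It therefore
  has a section. We obtain a decomposition of $\CE^0_h[1/p^+]$, and
  give $\CE^0_{-h}[1/p^+]$ the dual decomposition.
\end{proof}

Up to a linear change of variables over $R[1/p^+]$, the $\phi_a$ are
the usual light-cone fields. The translates of the open set
$\{p^+\ne0\}$ cover $V^\times$. Thus $\CE^0$ restricts on $V^\times$ to
a resolution of an equivariant sheaf $\CW$, which is a direct sum of
vector bundles on the mass shells
\begin{equation*}
  \Sigma_\mu = \{ p\in V^\times \mid p^2+\mu^2=0 \} .
\end{equation*}
Denote the massless part of $\CW$ by $\CM$. It is a sum of line bundles
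$\CM_\lambda$ on $\Sigma_0$, labelled by the helicity $\lambda$.

\begin{definition}
  A \textbf{presentation} of the spectrum is a free theory $\CE$,
  together with an equivariant isomorphism
  $H^0(\CE)|_{V^\times}\cong\CW$ and an orthogonal decomposition
  \begin{equation*}
    \CE[1/p^+] = \CL\oplus\CA , \qquad \text{$\CA$ contractible} ,
  \end{equation*}
  inducing the same isomorphism over $\{p^+\ne0\}$. We require that the
  fibre of $\CE$ at $p=0$ have no cohomology in ghost number less than
  $-2$.
\end{definition}

The last condition holds whenever there are no ghosts for ghosts. Thus
$\CE^0$ is a presentation; the fields of Maxwell and Fronsdal, with
their usual light-cone reduction, give others. The decomposition is
determined by any quasi-isomorphism $\CL\to\CE[1/p^+]$ preserving the
pairings, since we may take for $\CA$ the orthogonal complement of its
image.

\section{Light-cone theories}

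Fix a presentation $\CE$. Let $X_n\subset V^n$ be the subspace
$p_1+\dots+p_n=0$, and let $\CE_n$ be the complex of sections of
$\CE^{\boxtimes n}$ over $X_n$. The translation-invariant local
functionals of order $n$ in the fields form the subcomplex
$F_n\subset\CE_n$ of invariants under permutations.

Let $\CE_n^\lc$ be obtained from $\CE_n$ by inverting all nonzero
polynomials in the variables $p_1^+,\dots,p_{n-1}^+$, and let
$F_n^\lc\subset\CE_n^\lc$ be the subcomplex of invariants under
permutations. Thus vertices in $F_n^\lc$ may depend on the $p_i^+$ in
an arbitrary rational way, and are polynomial in the other components
of the momenta. The antibracket extends to maps
$F_k^\lc\times F_\ell^\lc\to F_{k+\ell-2}^\lc$. Let
\begin{equation*}
  F=\prod_{n\ge3}F_n \subset F^\lc=\prod_{n\ge3}F^\lc_n .
\end{equation*}
The group $G$ acts on $F$, but only its Lie algebra acts on $F^\lc$.
The functionals of the variables in $\CL$ form a subalgebra
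$F^\lc(\CL)$, whose inclusion in $F^\lc$ is a quasi-isomorphism.

A \textbf{solution} is an element $T\in S_2+F^\lc$ of ghost number $0$
such that $(T,T)=0$. A \textbf{covariant action} is a solution whose
terms lie in $F$ and are $G$-invariant. An element $u\in F^\lc$ of
ghost number $-1$ generates a canonical transformation $e^{\ad u}$, and
solutions related in this way are \textbf{equivalent}. If the lowest
term of $u$ is $u_n$, this transformation changes $T_n$ by
$\pm\s u_n$, and leaves the lower terms of $T$ unchanged.

For each $\xi\in\g$, choose a linear Lorentz transformation $\hat\xi$
of the light-cone fields. By this we mean an operator on $\CL$, the sum
of the orbital part of $\xi$ and a matrix over $R[1/p^+]$, which
preserves the differential and the pairing, and induces the natural
action of $\xi$ on $\CW$. The diagonal block of $\xi$ in the
decomposition of Lemma~\ref{free} is one such choice.

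\begin{definition}
  A \textbf{light-cone theory} is a solution $S_2+I$, where
  $I\in F^\lc(\CL)$. It is \textbf{Lorentz invariant} if for every
  $\xi\in\g$, there is an element $J_\xi\in F^\lc(\CL)$ of ghost number
  $-1$ such that
  \begin{equation}
    \label{invariance}
    \hat\xi I + (S_2+I,J_\xi) = 0 .
  \end{equation}
  A covariant action equivalent to $S_2+I$ is said to have
  \textbf{light-cone gauge} $S_2+I$.
\end{definition}

The interaction $I$ is simply a functional of the fields $\phi_a$; the
master equation imposes no condition on it, and it makes no reference
to the presentation. In $S_2+I$, the variables in $\CA$ are decoupled,
and may be discarded. Equation \eqref{invariance} says that the
transformation $\hat\xi\phi$ may be corrected by translation-invariant
nonlinear terms so as to preserve the action. We do not assume that the
corrected transformations close.

This definition includes the Hamiltonian theories of \cite{BBB,PS}.
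There, $I=-\int H_{\mathrm{int}}\,dx^+$ is preserved by the kinematical
generators. Each of the two remaining Lorentz generators $J^{i-}$
commutes with the Hamiltonian $H$, and is the sum of its free part, the
moment $x^iH_{\mathrm{int}}$, and translation-invariant terms. The
symmetry $\{\phi,J^{i-}\}$ is then the sum of $x^i\{\phi,H\}$, a
multiple of $x^-\p_i\phi$, and translation-invariant terms. The
transformation $x^i(\p_+\phi-\{\phi,H\})$ also preserves the action,
because $x^i$ commutes with the skew operator that defines the Poisson
bracket. The sum of these two symmetries has the required form.

The next lemma shows that \eqref{invariance} does not depend on the
choice of $\hat\xi$. It expresses Lorentz invariance as the first step
of an equivariance up to homotopy, of the kind used in
\cite[Section~7]{GP}.

\begin{lemma}
  \label{homotopy}
  The following property of a solution $T$ is preserved by equivalence:
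  \begin{equation}
    \label{star}
    \text{for every $\xi\in\g$, there is $J_\xi\in F^\lc$ such that
      $\xi T+(T,J_\xi)=0$.}
  \end{equation}
  A light-cone theory has this property if and only if it is Lorentz
  invariant.
\end{lemma}
\begin{proof}
  The first statement follows from the formula
  \begin{equation*}
    \xi\bigl(e^{\ad u}T\bigr) = e^{\ad u}\bigl(\xi T+(w,T)\bigr) ,
    \qquad w=\int_0^1 e^{-t\ad u}(\xi u)\,dt .
  \end{equation*}

  Extend $\hat\xi$ to $\CL\oplus\CA$ by the diagonal block of $\xi$ on
  $\CA$. The difference $\xi-\hat\xi$ is a skew chain map, linear over
  $R[1/p^+]$, which vanishes on cohomology. It is null-homotopic, since
  $\CE[1/p^+]$ is a bounded free complex with cohomology in a single
  degree. Hence $\xi-\hat\xi=(\s\gamma,-)$ for a quadratic functional
  $\gamma$ of ghost number $-2$. Let $T=S_2+I$. The identity
  $(T,(T,\gamma))=0$ gives
  \begin{equation*}
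    \xi I-\hat\xi I = (\s\gamma,I) = \pm\bigl(T,(I,\gamma)\bigr) .
  \end{equation*}
  Thus \eqref{star} holds if and only if \eqref{invariance} has a
  solution in $F^\lc$. Setting the variables in $\CA$ to zero is a
  retraction onto $F^\lc(\CL)$ commuting with $(T,-)$, so there is then
  a solution in $F^\lc(\CL)$.
\end{proof}

Every solution is equivalent to a light-cone theory. Indeed, if its
terms of order less than $n$ lie in $F^\lc(\CL)$, their brackets
vanish, and so the term of order $n$ is a cocycle, which may be moved
into $F^\lc(\CL)$. By the lemma, every covariant action has a Lorentz
invariant light-cone gauge. Our task is to prove the converse.

\section{Local cohomology in momentum space}

In this section, we compare $F_n$ with $F_n^\lc$. Our reference for
local cohomology is Hartshorne \cite[Chapters IV and V]{RD}.

Let $X$ be an affine space, and let $C$ be a bounded complex of
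finitely generated free $\CO(X)$-modules. If $x\in X$ has residue field
$k(x)$, let
\begin{equation*}
  d(x) = \codim x + \inf\{ i \mid H^i(C\otimes k(x))\ne0 \} .
\end{equation*}

\begin{lemma}
  \label{depth}
  Let $Z\subset X$ be a union of closed subsets.
  \begin{enumerate}[a),font=\upshape]
  \item If $i<d(x)$ for all $x\in Z$, then $H^i_Z(C)=0$. Likewise,
    $H^i_x(C_x)=0$ for $i<d(x)$.
  \item If $d\ge1$ on $Z$ and $x\in Z$, the submodule of $H^1_Z(C)_x$
    supported at the closed point is $H^1_x(C_x)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The Cousin resolution of $\CO(X)$ contains the injective hull $E(x)$
  of $k(x)$ in degree $\codim x$. Local cohomology along $Z$ is
  computed by tensoring with $C$ and retaining the summands for which
  $x\in Z$. Replacing $C_x$ by a minimal free complex, we see that
  $C\otimes E(x)[-\codim x]$ has no cohomology below degree $d(x)$.
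  This proves a). Part b) follows from a) and the spectral sequence
  $H^i_x(H^j_Z(C)_x)\Rightarrow H^{i+j}_x(C_x)$.
\end{proof}

We apply this with $C=\CE_n$, where $n\ge3$. Let $Z_n$ be the set of
points of $X_n$ at which some nonzero polynomial in
$p_1^+,\dots,p_{n-1}^+$ vanishes. Then
\begin{equation*}
  H^i(\CE_n^\lc/\CE_n) = H^{i+1}_{Z_n}(\CE_n) .
\end{equation*}
A \textbf{soft point} of $X_3$ is the generic point of one of the
subvarieties $\{(0,q,-q)\mid q\in\Sigma_\mu\}$, or its image under a
permutation.

\begin{lemma}
  \label{count}
  We have $d\ge0$ on $X_n$ and $d\ge1$ on $Z_n$. At an invariant point
  of $Z_n$, we have $d\ge2$, unless $n=3$ and the point is soft.
\end{lemma}
\begin{proof}
  Let $Y_k$ be the variety of $k$-tuples of nonzero on-shell momenta
  with sum zero. Where these momenta are not all proportional, the sum
  map from the product of the shells to $V$ is a submersion. The locus
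  where they are all proportional has dimension at most $k+1$. Thus
  $\dim Y_k\le3k-4$ for $k\ge3$, while $\dim Y_2\le3$, $Y_1$ is empty,
  and $Y_0$ is a point.

  The fibre of $\CE$ at a nonzero momentum has cohomology only in
  degrees $-1$ and $0$, and is acyclic off the shells. Suppose that
  $d(x)$ is finite, that $a$ of the momenta vanish at $x$, and that the
  other $k=n-a$ do not. The K\"unneth formula gives
  \begin{equation}
    \label{estimate}
    d(x) \ge 4(n-1)-\dim x-2a-k = 2a+(3k-4-\dim x) ,
  \end{equation}
  where $\dim x\le\dim Y_k$. If $a\ge1$, the right-hand side is at
  least $2a$ for $k\ge3$, at least $2a-1$ for $k=2$, and equal to
  $2n-4$ for $k=0$. So $d(x)\ge2$, except at the soft points, where
  $d(x)\ge1$.

  Now let $a=0$, so that $d(x)\ge0$. Suppose that $x$ is an invariant
  point of $Z_n$. None of the $p_i^+$ vanishes at $x$, since the orbit
  of $\m$ spans $V$. By the mass-shell equations, $k(x)$ is generated
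  by the $3(n-1)$ functions $p_i^+$ and $p_i^\perp$, $i<n$. Let
  $\Theta(p_1^+,\dots,p_{n-1}^+)$ be a nonzero polynomial of least
  degree vanishing at $x$; one of its partial derivatives does not
  vanish at $x$. Applying the two elements of $\g$ that send $p^+$ to
  the components of $p^\perp$, we obtain two further relations at $x$:
  \begin{equation*}
    \sum_{i<n} \frac{\p\Theta}{\p p_i^+} \, p_i^\perp = 0 .
  \end{equation*}
  It follows that $\dim x\le3n-6$, and hence that $d(x)\ge2$.

  Finally, if $d(x)=0$, then $x$ is the generic point of a component of
  $Y_n$. Such a point is invariant because $G$ is connected, and so it
  does not lie in $Z_n$.
\end{proof}

\begin{proposition}
  \label{hartogs}
  Let $n\ge3$.
  \begin{enumerate}[a),font=\upshape]
  \item $H^{-1}(F_n^\lc)=0$.
  \item The map $H^0(F_n)\to H^0(F_n^\lc)$ is injective.
  \item If $n\ge4$, a $\g$-invariant element of $H^0(F_n^\lc/F_n)$ is
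    zero. If $n=3$, every generic point of its support, as an element
    of $H^1_{Z_3}(\CE_3)$, is soft.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Taking invariants under permutations is exact, so we may work with
  $\CE_n$. By the two lemmas, $H^{-1}(\CE_n)$ and $H^0_{Z_n}(\CE_n)$
  vanish, which proves a) and b).

  Let $v\in H^1_{Z_n}(\CE_n)$ be invariant. The identity
  $\xi(fv)=(\xi f)v$ shows that the annihilator of $v$ in $\CO(X_n)$ is
  stable under $\g$, and hence under $G$. A generic point $x$ of the
  support of $v$ is therefore an invariant point of $Z_n$. By
  Lemma~\ref{depth}, $v_x$ is a nonzero element of $H^1_x(\CE_{n,x})$,
  so $d(x)\le1$. Now apply Lemma~\ref{count}.
\end{proof}

In dimension $D$, the same count gives $d\ge D-3$ at a soft point. The
exceptional case, which occupies the next two sections, is thus absent
for $D\ge5$.

\section{Duality frames}

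Consider the equivariant $R$-module
\begin{equation*}
  N = H^1(V^\times,\CW) = H^1(\Sigma_0,\CM) .
\end{equation*}
The massive shells do not contribute, since they are affine. The cone
$\Sigma_0$ is a $\C^\times$-bundle over
$\mathbb{P}^1\times\mathbb{P}^1$, and $\CM_\lambda$ is the pullback of
$\CO(-2\lambda,0)$. By the K\"unneth formula, the contribution of
$\CM_\lambda$ to $N$ is
\begin{equation}
  \label{N}
  N_\lambda = \bigoplus_{a\in\mathbb{Z}} H^1(\CO(a-2\lambda,a)) \cong
  \bigoplus_{i+j=2|\lambda|-2} \Sym^i\Ss_+\otimes\Sym^j\Ss_- .
\end{equation}
In particular, $N$ is finite-dimensional and supported at the origin.
Write $N=N_+\oplus N_-$, according to the sign of the helicity. A
\textbf{submodule} of $N$ always means a $G$-stable $R$-submodule.

If $\CE$ is a presentation, Lemma~\ref{depth} shows that
$H^i_0(\CE)=0$ for $i<2$. We obtain an exact sequence
\begin{equation}
  \label{frame}
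  0 \to H^1(\CE) \to N \to H^2_0(\CE) \to H^2(\CE) .
\end{equation}
We call the submodule $H^1(\CE)\subset N$ the \textbf{duality frame} of
$\CE$. Let $\CE^0_\pm$ be the sum of the complexes $\CE^0_{\pm h}$. The
complex $\CE^0_+$ starts in degree $-1$, so that $H^2_0(\CE^0_+)=0$,
while $\CE^0_-$ ends in degree $0$. Hence
\begin{equation*}
  H^1(\CE^0)=N_+ , \qquad H^2_0(\CE^0)=H^2_0(\CE^0_-)=N_- .
\end{equation*}

Over $V^\times$, the antibracket induces a morphism
$\CM\otimes^{\mathbb{L}}\bar\CM\to\CO[1]$ in the derived category. The
sheaves $\Ext^i(\bar\CM,\CO)$ vanish for $i\ne1$, and
$\Ext^1(\bar\CM,\CO)=\Hom(\bar\CM,\CO_{\Sigma_0})$. This morphism is
therefore the composite of a unique pairing
\begin{equation*}
  \langle-,-\rangle : \CM\otimes\bar\CM \to \CO_{\Sigma_0}
\end{equation*}
with the connecting morphism $\CO_{\Sigma_0}\to\CO[1]$ of
multiplication by $p^2$. In the light-cone gauge,
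$\langle\phi_a,\phi_b\rangle=\pm(\kappa^{-1})_{ab}$ is the residue of
the propagator. In particular, the pairing is the same for all
presentations. The cup product now gives an invariant bilinear form
\begin{equation*}
  B : N\otimes\bar N \to H^2(\Sigma_0,\CO) \to H^3(V^\times,\CO)
  = H^4_0(R) \to \C ,
\end{equation*}
where the last map is the residue. This form is symmetric up to a sign
depending on parity. The annihilator $K^\perp$ of a submodule $K$ is
again a submodule, and $K$ is \textbf{Lagrangian} if $K^\perp=K$.

\begin{lemma}
  \label{duality}
  The form $B$ is non-degenerate. Let $\CE$ and $\CE'$ be bounded
  complexes of finitely generated free $R$-modules, with a perfect
  pairing $\CE\otimes\bar\CE'\to R[1]$. Suppose that over $V^\times$,
  both are resolutions of $\CW$, and that their pairing is the one
  induced by the antibracket. Then the images of $H^1(\CE)$ and
  $H^1(\CE')$ in $N$ are annihilators of each other.
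\end{lemma}
\begin{proof}
  The module $H^1(\CE)$ has finite length. By local duality, the
  pairing
  \begin{equation*}
    H^1(\CE)\otimes H^2_0(\bar\CE') \to H^4_0(R) \to \C
  \end{equation*}
  is perfect. Cup products commute with connecting maps up to sign, so
  $B(e,n)$ is the pairing of $e\in H^1(\CE)$ with the image of $n$ in
  $H^2_0(\CE')$. Thus the annihilator of $H^1(\CE)$ is the kernel of
  $N\to H^2_0(\CE')$, which is the image of $H^1(\CE')$.

  Taking $\CE=\CE'=\CE^0$, we see that $B$ vanishes on $N_+$ and pairs
  it perfectly with $N/N_+$. Hence $B$ is non-degenerate.
\end{proof}

In particular, every duality frame is Lagrangian. We now prove the
converse.

\begin{proposition}
  \label{surgery}
  Every Lagrangian submodule $L\subset N$ is the duality frame of a
  presentation.
\end{proposition}
\begin{proof}
  Let $K$ be the projection of $L$ to $N_-$. Let $\CP$ be the Koszul
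  resolution of $K$, with $R\otimes\Lambda^iV^*\otimes K$ placed in
  ghost number $1-i$. Let $\CP^\dagger$ be the complex of its
  antifields, so that there is a perfect pairing
  $\CP\otimes\bar\CP^\dagger\to R[1]$. The complex $\CP^\dagger$ lies
  in ghost numbers $-2$ to $2$. Its cohomology is a module $K^\dagger$
  in ghost number $2$, of the same dimension as $K$. Both $\CP$ and
  $\CP^\dagger$ are acyclic over $V^\times$.

  Since $K$ is supported at the origin and $H^i_0(\CE^0_-)=0$ for
  $i<2$, homotopy classes of chain maps $\CP\to\CE^0_-$ of degree $1$
  are classified by
  \begin{equation*}
    \Hom_R\bigl(K,H^2_0(\CE^0_-)\bigr) = \Hom_R(K,N_-) .
  \end{equation*}
  Let $g$ represent the inclusion, and let
  $g^\dagger:\CE^0_+\to\CP^\dagger$ be its adjoint. Similarly, homotopy
  classes of chain maps $\theta:\CP\to\CP^\dagger$ of degree $1$ are
  classified by the induced maps $\theta_*:K\to K^\dagger$. Since $G$
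  is reductive, invariant classes have equivariant representatives, and
  we use only these. Give
  \begin{equation*}
    \CE = \CP\oplus\CE^0\oplus\CP^\dagger
  \end{equation*}
  the differential $\s_\theta=\s+g+g^\dagger+\theta$, where $\s$ is the
  differential of the direct sum. Its square vanishes, because any
  product of two of the maps $g$, $g^\dagger$ and $\theta$ is zero. We
  choose the signs of the adjoints so that the pairing identifies the
  dual of $(\CE,\s_\theta)$ with $(\CE,\s_{\theta^\dagger})$. Over
  $V^\times$, each of these complexes is quasi-isomorphic to its
  subquotient $\CE^0$, compatibly with the pairings.

  The quotient complex $\CE/\CP^\dagger$ does not depend on $\theta$,
  and vanishes above degree $1$. By the choice of $g$, its first
  cohomology maps isomorphically to $K\oplus N_+\subset N$. We obtain
  an exact sequence
  \begin{equation*}
    0 \to H^1(\CE,\s_\theta) \to K\oplus N_+
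    \xrightarrow{(\pm\theta_*,\,r)} K^\dagger \to
    H^2(\CE,\s_\theta) \to 0 ,
  \end{equation*}
  where $r$ is induced by $g^\dagger$. Write
  $L_\theta=H^1(\CE,\s_\theta)\subset N$. By Lemma~\ref{duality},
  $L_\theta^\perp=L_{\theta^\dagger}$. In particular,
  $L_0=K\oplus\ker r$ is Lagrangian. Counting dimensions, we see that
  $r$ is surjective and that $\ker r=K^\perp\cap N_+$.

  On the other hand, $L+N_+=K\oplus N_+$, and taking annihilators gives
  $L\cap N_+=\ker r$. There is therefore a unique equivariant
  homomorphism $\theta_*$ for which $L_\theta=L$. Since
  $L_{\theta^\dagger}=L^\perp=L$, the maps $\theta$ and
  $\theta^\dagger$ induce the same homomorphism. Replacing $\theta$ by
  $\half(\theta+\theta^\dagger)$, we obtain a free theory $\CE$ with
  $H^1(\CE)=L$.

  It remains to check that $\CE$ is a presentation. After $p^+$ is
  inverted, $\CP^\dagger$ is contractible, and so the projection from
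  the subcomplex $\CE^0\oplus\CP^\dagger$ to $\CE^0$ has a section
  commuting with the differentials. This section preserves the pairing,
  since $\CP^\dagger$ is orthogonal to $\CE^0\oplus\CP^\dagger$. Its
  restriction to $\CL$ is the required quasi-isomorphism. Lastly, $\CE$
  lies in degrees $-3$ to $2$, and $H^2(\CE)=0$ because $r$ is
  surjective. Hence the fibre of $\CE$ at the origin has no cohomology
  in degree $2$, and by duality, none in degree $-3$.
\end{proof}

The new fields in this construction form a BF theory, with a one-form
valued in the dual of $K$ and a two-form valued in $K$. They carry no
local degrees of freedom.

\section{Charges}

Let $S_2+I$ be a Lorentz invariant light-cone theory. By
Lemma~\ref{homotopy}, its cubic vertex $I_3$ defines a $\g$-invariant
class in $H^0(F_3^\lc)$. We now examine this class at a soft point.

Let $q$ be the generic point of a shell $\Sigma_\mu$, with residue
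field $k$, and give the three legs the momenta $(p,q,-q-p)$. Let
$\CO_k$ be the local ring of $V\otimes k$ at $p=0$, and let $V^\circ$
be its punctured spectrum. The third leg is on the shell $\Sigma_\mu$
when
\begin{equation*}
  f = 2q\cdot p+p^2
\end{equation*}
vanishes. A nonzero polynomial in $p^+$ and $q^+$ is a power of $p^+$
times a unit of $\CO_k$. Hence, if $\phi_b$ and $\phi_c$ have mass
$\mu$, the coefficient of $\phi_b(q)\phi_c(-q-p)$ in $I_3$ defines a
section $j^{bc}$ of $\CM/f\CM$ over $V^\circ\cap\{p^+\ne0\}$. This is
the current to which the soft leg couples.

We will see in a moment that $j^{bc}$ extends uniquely to $V^\circ$.
The connecting map of the sequence
$0\to\CM\xrightarrow{f}\CM\to\CM/f\CM\to0$ then sends it to an element
\begin{equation*}
  \rho^{bc} \in H^1(V^\circ,\CM) = N\otimes k .
\end{equation*}

\begin{definition}
  The \textbf{module of charges} $Q$ is the smallest $R$-submodule of
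  $N$ such that $\rho^{bc}\in Q\otimes k$ for all $\mu$, $b$ and $c$.
\end{definition}

\begin{proposition}
  \label{charges}
  The currents $j^{bc}$ extend uniquely to $V^\circ$, and $Q$ is
  $G$-stable. For any presentation $\CE$, the class of $I_3$ in
  $H^0(F_3^\lc/F_3)$ vanishes if and only if $Q\subset H^1(\CE)$.
\end{proposition}
\begin{proof}
  Let $x$ be the soft point $(0,q,-q)$. At $x$, the light-cone
  decomposition applies to the second and third legs. The second leg
  resolves a sum of copies of $\CO_k$, and the third contributes the
  Koszul complex of $f$. Hence $\CE_{3,x}$ is quasi-isomorphic to a sum
  of copies, indexed by $(b,c)$, of the cone $C_f$ of multiplication by
  $f$ on $\CE\otimes\CO_k$. Over $V^\circ$, the complex $C_f$ resolves
  $\CM/f\CM$.

  Let $v\in H^1_{Z_3}(\CE_3)$ be the class of $I_3$; it is the
  obstruction to extending this cocycle across $Z_3$. By
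  Proposition~\ref{hartogs}, its stalk $v_x$ is supported at the closed
  point. So the currents extend to $V^\circ$, and the extension is
  unique because $H^0_{Z_3}(\CE_3)=0$. The extended currents, and
  hence $Q$, depend only on $\CW$ and $I_3$.

  The invariance of $I_3$ says that $\xi j^{bc}$ is an $\CO_k$-linear
  combination of the currents, for every $\xi\in\g$. Since $f$ is
  invariant, the $\rho^{bc}$ satisfy the same equations. It follows
  that $Q$ is stable under $\g$, and hence under $G$.

  By Lemma~\ref{depth}, $v_x$ lies in $H^1_x(\CE_{3,x})$, and its
  components are the images of the currents in $H^1_0(C_f)$. As
  $H^1_0(\CE)=0$, the connecting map
  $H^1_0(C_f)\to H^2_0(\CE)\otimes k$ is injective. Up to sign, it
  sends the component $(b,c)$ of $v_x$ to the image of $\rho^{bc}$
  under $N\to H^2_0(\CE)$. By \eqref{frame}, $v_x=0$ if and only if
  every $\rho^{bc}$ lies in $H^1(\CE)\otimes k$. The other soft points
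  are obtained by permuting the legs, and by
  Proposition~\ref{hartogs}, $v$ vanishes if it vanishes at all of the
  soft points.
\end{proof}

So far, we have used Lorentz invariance only at cubic order. The next
theorem is a consequence of its quartic order.

\begin{theorem}
  \label{isotropic}
  The module of charges of a Lorentz invariant light-cone theory is
  isotropic: $Q\subset Q^\perp$.
\end{theorem}
\begin{proof}
  We first show that the four-point amplitude is invariant. Let $D$ be
  the kinetic operator of the light-cone fields, let
  $\mathcal{J}=\delta I_3/\delta\phi$, and let $\epsilon$ be the
  quadratic correction to the transformation $\hat\xi\phi$. Write
  $\approx$ for equality modulo $D\phi$. The cubic and quartic terms of
  \eqref{invariance} are
  \begin{equation*}
    \hat\xi I_3+\epsilon\cdot D\phi = 0 , \qquad
    \hat\xi I_4+\epsilon\cdot\mathcal{J} \approx 0 .
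  \end{equation*}
  Varying the first equation with respect to $\phi$, we see that
  $\mathcal{J}$ transforms on shell in the same way as $D\phi$, up to
  an additional term $-D\epsilon$. Since $D$ is invariant,
  $\hat\xi(\half\mathcal{J}D^{-1}\mathcal{J})\approx
  -\epsilon\cdot\mathcal{J}$. Therefore the amplitude
  \begin{equation*}
    A = I_4-\half\mathcal{J}D^{-1}\mathcal{J}
  \end{equation*}
  satisfies $\hat\xi A\approx0$.

  Let $(q,q')$ be the generic point of $\Sigma_\mu\times\Sigma_{\mu'}$,
  and now let $k$ be its residue field. Consider the momenta
  $(q,-q-p,q',-q'+p)$ near $p=0$. The local ring of the variety of
  on-shell momenta at this point is
  \begin{equation*}
    \CO' = \CO_k/(f,f') , \qquad f=2q\cdot p+p^2 , \quad
    f'=-2q'\cdot p+p^2 .
  \end{equation*}
  It is regular of dimension $2$, and the stalk of $\CW^{\boxtimes4}$
  is a free $\CO'$-module. The denominators of the propagators in the
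  two crossed channels are units of $\CO'$, because $q\cdot q'$ is
  generic, and so are those of the massive propagators of momentum $p$.
  Thus $p^2A$ is an invariant section of this free module, with poles
  only along $p^+=0$. Its polar divisor is invariant, and therefore
  lies in the locus $p=0$, which has codimension $2$. We conclude that
  $p^2A$ is regular.

  Let $j$ and $j'$ be currents associated to $\Sigma_\mu$ and
  $\Sigma_{\mu'}$. Where $p^+\ne0$, the corresponding component of
  $p^2A$ reduces modulo $p^2$ to a nonzero constant multiple of
  $\langle j,\bar\jmath'\rangle$. The curve $f=f'=p^2=0$ is the union
  of the two null lines orthogonal to $q$ and $q'$. Neither of them
  lies in $p^+=0$, since the Gram determinant of $(q,q',\m)$ is
  nonzero. Hence there is an element $t\in\CO_k$ which agrees with
  $\langle j,\bar\jmath'\rangle$ on the whole of this curve minus the
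  origin.

  We finish with a calculation in the \v{C}ech complex of a finite
  affine cover of $\Sigma^\circ=\{p^2=0\}\cap V^\circ$, with
  differential $\delta$. Lift $j$ and $\bar\jmath'$ to $0$-cochains
  $\alpha$ and $\alpha'$ with values in $\CM$ and $\bar\CM$. Then
  \begin{equation*}
    \delta\alpha = f\rho , \qquad \delta\alpha' = f'\rho' ,
  \end{equation*}
  where $\rho$ and $\rho'$ are cocycles representing the two charges.
  We have shown that $\langle\alpha,\alpha'\rangle=t+fu+f'u'$ for some
  $0$-cochains $u$ and $u'$. Applying $\delta$, we find that
  \begin{equation*}
    f\bigl(\langle\rho,\alpha'\rangle-\delta u\bigr)
    + f'\bigl(\langle\alpha,\rho'\rangle-\delta u'\bigr) = 0 .
  \end{equation*}
  The scheme $\Sigma^\circ$ is regular, and $f=f'=0$ has codimension
  $2$ in it. Hence $\langle\rho,\alpha'\rangle-\delta u=f'w$ for a
  $1$-cochain $w$. Applying $\delta$ once more and dividing by $f'$, we
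  obtain $\langle\rho,\rho'\rangle=-\delta w$.

  It follows that $B(r\rho,\rho')=0$ for all $r\in R$. The function
  fields of $\Sigma_\mu$ and $\Sigma_{\mu'}$ are linearly disjoint in
  $k$. Expanding $\rho$ and $\rho'$ in bases of these fields, we see
  that the submodules of $N$ generated by their coefficients are
  orthogonal. These submodules span $Q$.
\end{proof}

\section{The covariant action}

We can now decide when a light-cone theory may be expressed in a given
set of covariant fields.

\begin{theorem}
  \label{criterion}
  Let $S_2+I$ be a Lorentz invariant light-cone theory with module of
  charges $Q$, and let $\CE$ be a presentation of its spectrum. There
  is a covariant action for $\CE$ with light-cone gauge $S_2+I$ if and
  only if $Q\subset H^1(\CE)$. Any two such actions are related by a
  canonical transformation generated by a local $G$-invariant
  functional.
\end{theorem}
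\begin{proof}
  If such an action exists, its cubic term differs from $I_3$ by a
  coboundary, and $Q\subset H^1(\CE)$ by Proposition~\ref{charges}.

  Conversely, suppose that $Q\subset H^1(\CE)$. Let $T$ be a solution
  equivalent to $S_2+I$ whose terms $T_k$ are local and invariant for
  $k<n$; for $n=3$, we take $T=S_2+I$. By Lemma~\ref{homotopy}, $T$
  satisfies \eqref{star}. If the lowest term $J_k$ of $J_\xi$ has order
  $k<n$, then $\s J_k=-\xi T_k=0$. By Proposition~\ref{hartogs}~a),
  $J_k=\s w$, and we may replace $J_\xi$ by $J_\xi-(T,w)$. Thus we may
  assume that $J_\xi$ has order at least $n$. The terms of order $n$ in
  the master equation and in \eqref{star} are then
  \begin{equation}
    \label{step}
    \s T_n = -\frac12\sum_{k=3}^{n-1}(T_k,T_{n+2-k}) , \qquad
    \xi T_n = -\s J_n .
  \end{equation}
  The right-hand side of the first equation is local and invariant.
  Hence $T_n$ defines a $\g$-invariant class in $H^0(F_n^\lc/F_n)$.
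  This class vanishes, by Proposition~\ref{charges} if $n=3$, and by
  Proposition~\ref{hartogs}~c) if $n\ge4$. So $T_n=S'_n+\s u'$, where
  $S'_n\in F_n$.

  The group $G$ is reductive and acts rationally on $F_n$. Let $S_n$ be
  the projection of $S'_n$ to the invariants. Since $\s S'_n$ is
  invariant, $e=S'_n-S_n$ is a cocycle. By \eqref{step}, $\xi e$ is a
  coboundary in $F_n^\lc$, and hence in $F_n$, by
  Proposition~\ref{hartogs}~b). The class of $e$ in $H^0(F_n)$ is thus
  invariant, while its projection to the invariants is zero. So $e$ is
  a coboundary, and $T_n=S_n+\s u$ for some $u\in F_n^\lc$.

  The canonical transformation generated by $\pm u$ replaces $T_n$ by
  $S_n$ without changing the lower terms. This completes the inductive
  step. The generators have increasing order, so the product of these
  transformations converges, and carries $S_2+I$ to a covariant action.

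  For uniqueness, suppose that two covariant actions $S$ and
  $S'=e^{\ad u}S$ agree in orders less than $n$. If the lowest term
  $u_k$ of $u$ has order $k<n$, it is a cocycle, and so equals $\s w$.
  The transformation generated by $-(S,w)$ fixes $S$, and composing
  with it raises the order of $u$. We may therefore assume that
  $S'_n-S_n=\pm\s u_n$. By Proposition~\ref{hartogs}~b), this
  difference has a primitive in $F_n$, which we may take to be
  invariant. The transformation that it generates makes the actions
  agree in order $n$, and we conclude by induction.
\end{proof}

Since $Q$ depends only on $I_3$, we have the following consequence. It
applies, for example, to Fronsdal's fields.

\begin{corollary}
  A Lorentz invariant light-cone theory comes from a covariant action
  for a given presentation if and only if its cubic vertex comes from a
  local cubic cocycle for that presentation.
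\end{corollary}

Combining the preceding results, we obtain our main theorem.

\begin{theorem}
  \label{main}
  Every Lorentz invariant light-cone theory in four dimensions, with
  finitely many fields of arbitrary mass and spin, is the light-cone
  gauge of a covariant action.
\end{theorem}
\begin{proof}
  By Theorem~\ref{isotropic}, the module of charges satisfies
  $Q\subset Q^\perp$. Let $L=Q+(Q^\perp\cap N_+)$. Since $N_+$ is
  Lagrangian, we have
  \begin{equation*}
    L^\perp = Q^\perp\cap(Q+N_+) = Q+(Q^\perp\cap N_+) = L .
  \end{equation*}
  By Proposition~\ref{surgery}, there is a presentation whose duality
  frame is $L$. As $Q\subset L$, Theorem~\ref{criterion} applies to it.
\end{proof}

\section{Application to chiral higher-spin gravity}

In this section, all particles are massless, and we allow infinitely
many of them, provided that there are only finitely many of each
helicity. The reference theory $\CE^0$ is a direct sum of complexes
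$\CE^0_\lambda$, one for each particle, and we assign helicity
$\lambda$ to every variable in $\CE^0_\lambda$. The differential
preserves helicity, and the antibracket pairs opposite helicities.

A functional of order $n$ is now a family of vertices, one for each
choice of $n$ particles, and it is local if each of these vertices is.
Call it \textbf{chiral} if its vertices vanish unless
\begin{equation*}
  \Lambda = \lambda_1+\dots+\lambda_n > 0 .
\end{equation*}
The bracket of two chiral functionals is well-defined and chiral.
Indeed, if the external legs of the two vertices have total helicities
$\Lambda'$ and $\Lambda''$, the helicity $\lambda$ of the internal line
satisfies $-\Lambda'<\lambda<\Lambda''$, and so only finitely many
particles are exchanged. A Lorentz invariant light-cone theory is
\textbf{chiral} if $I$ and the $J_\xi$ are chiral.

\begin{theorem}
  \label{chiral}
  Every chiral light-cone theory is the light-cone gauge of a covariant
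  action for the fields of $\CE^0$. Among actions with chiral
  interaction, it is unique up to local invariant canonical
  transformations.
\end{theorem}
\begin{proof}
  We work throughout with chiral functionals. The quadratic functional
  $\gamma$ of Lemma~\ref{homotopy} may be chosen separately for each
  pair of particles of opposite helicity, so bracketing with it
  preserves this class. Propositions~\ref{hartogs} and \ref{charges}
  apply separately to each choice of external particles. The proof of
  Theorem~\ref{criterion} therefore goes through, once we know that the
  charges lie in $H^1(\CE^0)=N_+$.

  Suppose that a charge $\rho^{bc}$ has a nonzero component
  $\rho\in N_{-h}\otimes k$, where $h\ge1$. This component comes from a
  vertex with helicities $(-h,\lambda_b,\lambda_c)$, so that
  $\lambda_b+\lambda_c>h$. Filter $N_{-h}$ by the powers of the ideal
  of the origin, and let $N'$ be the graded piece containing the
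  leading term of $\rho$. The invariance of the vertex shows that this
  leading term, multiplied by $\phi_b(q)\phi_c(-q)$, is a nonzero
  invariant rational section of the homogeneous bundle
  \begin{equation*}
    N'\otimes\CM_{\lambda_b}\otimes\bar\CM_{\lambda_c}
  \end{equation*}
  on $\Sigma_0$. Since $G$ acts transitively on $\Sigma_0$, this
  section is regular and nowhere zero, and its value at a closed point
  is fixed by the rotations about the direction of that momentum. These
  rotations act on the last two factors with weight
  $\pm(\lambda_b+\lambda_c)$. But by \eqref{N}, their weights on $N'$
  have absolute value at most $h-1$. This is a contradiction.
\end{proof}

Chiral higher-spin gravity has a field $\phi_\lambda$ of each integer
helicity, and the interaction Hamiltonian
\begin{equation*}
  H_{\mathrm{int}} = \sum_{\Lambda>0}
  \frac{\ell^{\Lambda-1}}{(\Lambda-1)!} \int
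  \frac{(z_1p_2^+-z_2p_1^+)^\Lambda}
  {(p_1^+)^{\lambda_1}(p_2^+)^{\lambda_2}(p_3^+)^{\lambda_3}} \,
  \phi_{\lambda_1}\phi_{\lambda_2}\phi_{\lambda_3} .
\end{equation*}
Here the sum is over triples of helicities, $\ell$ is a coupling
constant, and $z$ is one of the two null components of $p^\perp$. It is
shown in \cite[Section~4]{PS}, following \cite{Metsaev}, that this
Hamiltonian belongs to a representation of the Poincar\'e algebra in
which the generators $J^{i-}$ receive only cubic corrections, again
supported on $\Lambda>0$. By the discussion in Section~2, this is a
chiral light-cone theory.

\begin{corollary}
  Chiral higher-spin gravity in flat space is the light-cone gauge of a
  Lorentz invariant solution of the classical master equation, whose
  fields are a scalar and the fields $(\Phi,\Psi,c)$ of each integer
  spin, and each of whose vertices has finitely many derivatives.
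\end{corollary}

\end{document}
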